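\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\title[Intrinsic volumes determine an ellipsoid]{A short proof that intrinsic volumes determine an ellipsoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Myroshnychenko, Tatarko, and Yaskin that the intrinsic volumes of an ellipsoid in $\R^n$ determine it up to congruence. The proof is a maximum principle involving three consecutive intrinsic volumes.
\end{abstract}

\maketitle

\section{Introduction}

The intrinsic volumes $V_0(K),\ldots,V_n(K)$ of a convex body $K\subset\R^n$ are defined by Steiner's expansion
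\[
 \operatorname{Vol}_n(K+tB_2^n)=\sum_{j=0}^n\kappa_{n-j}V_j(K)t^{n-j},\qquad t\ge0,
\]
where $B_2^n$ is the Euclidean unit ball and $\kappa_j=\operatorname{Vol}_j(B_2^j)$. In particular, $V_0=1$ and $V_n$ is the volume.

In 2017, Gusakova and Zaporozhets conjectured that these numbers distinguish non-congruent ellipsoids. Petrov and Tarasov \cite{PT} confirmed this in $\R^3$. Myroshnychenko, Tatarko, and Yaskin settled the corresponding question for dual volumes in \cite{MTY1}, and recently proved the conjecture itself in \cite{MTY2}. We give a simpler proof of their theorem.

\begin{theorem}\label{thm:main}
Let $n\ge2$, and let $E$ and $F$ be ellipsoids in $\R^n$ with $V_j(E)=V_j(F)$ for $j=1,\ldots,n$. Then $E$ and $F$ are congruent.
\end{theorem}

The proof in \cite{MTY2} differentiates the intrinsic volumes with respect to the elementary symmetric functions $s_j$ of the squared semiaxes, and shows that an averaged Jacobian matrix is invertible. It relies on the Alexandrov--Fenchel inequalities, on a bound for ratios of consecutive intrinsic volumes, and on a duality formula for polar ellipsoids. None of this is needed here. We choose an index $k$ at which $s_k(E)/s_k(F)$ is largest, dilate both ellipsoids, and compare one linear combination of $V_{k-1}$, $V_k$, and $V_{k+1}$. The only results we quote are Newton's inequalities and an integral formula from \cite{GSZ}, both of which are also used in \cite{MTY2}.

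From \cite{MTY2} we take the coordinates $s_j$, the normalization $V_j/\kappa_j$, and the idea of using second differences in the index. Identity \eqref{eq:truncation} below comes from the proof of Lemma~3.1 there, and our estimate \eqref{eq:positive} is a version of a computation in Lemma~4.2 there. Both are proved again here. Looking at the largest ratio is a classical device, used for example for the uniqueness of equilibrium prices under gross substitutability \cite{ABH}.

All ellipsoids below have nonempty interior. Nothing is lost by this, since the dimension of an ellipsoid is the largest $j$ with $V_j>0$, and intrinsic volumes do not depend on the ambient space.

\section{Preliminaries}

For an ellipsoid $E\subset\R^n$ with squared semiaxes $\lambda_1,\ldots,\lambda_n>0$, put
\[
 Q(u)=\prod_{i=1}^n(1+\lambda_iu)=\sum_{p=0}^ns_pu^p,\qquad
 R(t)=\sqrt{Q(t^2)},\qquad v_j=\frac{V_j(E)}{\kappa_j}.
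\]
We set $s_p=0$ for $p\notin\{0,\ldots,n\}$, and write $s_p(E)$, $v_j(E)$ when the ellipsoid has to be named. Note that $s_0=v_0=1$ and $s_n=v_n^2$. Dilating $E$ by a factor $r$ multiplies $s_j$ by $r^{2j}$ and $v_j$ by $r^j$. The roots of $Q$ are $-1/\lambda_i$, so the numbers $s_p$ determine $E$ up to congruence.

Newton's inequalities \cite[\S2.22]{HLP} imply that
\begin{equation}\label{eq:Newton}
 \frac{s_1}{s_0}\ge\frac{s_2}{s_1}\ge\cdots\ge\frac{s_n}{s_{n-1}}.
\end{equation}
Let $s_p^{(i)}$ be the coefficient of $u^p$ in $Q_i(u)=Q(u)/(1+\lambda_iu)$. The formula of Gusakova, Spodarev, and Zaporozhets \cite[Theorem~1]{GSZ} reads
\begin{equation}\label{eq:GSZ}
 v_j=\int_0^\infty\sum_{i=1}^n\frac{\lambda_is_{j-1}^{(i)}}{1+\lambda_it^2}\,\frac{t^{j-1}}{R(t)}\,dt,
 \qquad 1\le j\le n.
\end{equation}

By a \emph{profile} we mean a finitely supported sequence $c=(c_m)_{m\in\Z}$ of nonnegative numbers with $c_0=1$. Its reflection $c^*$ is given by $c^*_m=c_{-m}$. A profile is \emph{peaked} if
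\[
 \cdots\le c_{-2}\le c_{-1}\le c_0\ge c_1\ge c_2\ge\cdots.
\]
For $1\le k<n$, the \emph{profile of $E$ at $k$} is $c_m=s_{k+m}/s_k$. By \eqref{eq:Newton}, it is peaked as soon as $c_{-1}\le1$ and $c_1\le1$.

Finally, for $0<t<1$ and $m\ge1$, let
\[
 h_m(t)=(m+1)t^{2m}-2mt^{2m-1}+(m-1)t^{2m-2},
\]
and for a profile $c$ define
\[
 f_c(t)=\sum_{m\in\Z}c_mt^{2m},\qquad
 g_c(t)=1+\sum_{m\ge1}c_mh_m(t),\qquad
 J(c)=\int_0^1\frac{g_c}{\sqrt{f_c}}\,dt.
\]
The last integrand is bounded, because $g_c$ is a polynomial and $f_c\ge1$.

\section{Auxiliary lemmas}

We begin by splitting the integral \eqref{eq:GSZ} at $t=1$ and integrating by parts. As usual, $x_+=\max(x,0)$.

\begin{lemma}\label{lem:split}
For every ellipsoid in $\R^n$ and $0\le j\le n$,
\begin{equation}\label{eq:split}
 v_j=R(1)-\int_0^1\sum_p(p-j)_+\,s_p\frac{t^{2p-j-1}}{R(t)}\,dt
 -\int_1^\infty\sum_p(j-p)_+\,s_p\frac{t^{2p-j-1}}{R(t)}\,dt.
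\end{equation}
\end{lemma}

\begin{proof}
Since $RR'=\sum_pps_pt^{2p-1}$, for $j=0$ the right-hand side is $R(1)-\int_0^1R'\,dt=1$.

Let $j\ge1$, and put $T=\sum_{p<j}s_pu^p$ and $T_i=\sum_{p<j-1}s_p^{(i)}u^p$. Truncating the identities $Q=(1+\lambda_iu)Q_i$ and $Q'=\sum_i\lambda_iQ_i$ gives
\[
 T=(1+\lambda_iu)T_i+s_{j-1}^{(i)}u^{j-1},\qquad T'=\sum_i\lambda_iT_i.
\]
Multiply the first of these by $\lambda_i/(1+\lambda_iu)$ and sum over $i$ to get
\begin{equation}\label{eq:truncation}
 u^{j-1}\sum_i\frac{\lambda_is_{j-1}^{(i)}}{1+\lambda_iu}=T\,\frac{Q'}{Q}-T'.
\end{equation}
For $u=t^2$ we have $uQ'(u)/Q(u)=tR'(t)/R(t)$. Hence the integrand in \eqref{eq:GSZ} equals $\sum_{p<j}s_pw_p$, where
\[
 w_p=\frac{t^{2p-j-1}}{R}\left(\frac{tR'}{R}-p\right)
 =(p-j)\frac{t^{2p-j-1}}{R}-\left(\frac{t^{2p-j}}{R}\right)'.
\]
The first expression for $w_p$ shows that $\sum_{p=0}^ns_pw_p=0$. Therefore
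\[
 v_j=\sum_{p<j}s_p\int_1^\infty w_p\,dt-\sum_{p\ge j}s_p\int_0^1w_p\,dt.
\]
Now insert the second expression. The function $t^{2p-j}/R$ is $O(t^{-2})$ at infinity when $p<j$, and $O(t)$ at zero when $p\ge j$. So all the integrals converge, and the only boundary terms are those at $t=1$. They add up to $\sum_ps_p/R(1)=R(1)$, which proves \eqref{eq:split}.
\end{proof}

The term $R(1)$ does not depend on $j$, so it disappears from the second difference
\[
 D_k(E)=2v_k(E)-v_{k-1}(E)-v_{k+1}(E).
\]

\begin{lemma}\label{lem:difference}
Let $1\le k<n$, and let $c$ be the profile of $E$ at $k$. Then
\[
 D_k(E)=\sqrt{s_k}\,\bigl(J(c)+J(c^*)\bigr).
\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:split} with $j=k-1,k,k+1$. In the integrals over $(0,1)$, write $p=k+m$. Their contribution to $D_k(E)$ is
\[
 \int_0^1\frac{t^k}{R(t)}\sum_ms_{k+m}
 \Bigl[(m+1)_+t^{2m}-2m_+t^{2m-1}+(m-1)_+t^{2m-2}\Bigr]dt.
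\]
The bracket equals $0$ for $m<0$, $1$ for $m=0$, and $h_m$ for $m\ge1$. Since $R(t)=t^k\sqrt{s_kf_c(t)}$, this contribution is $\sqrt{s_k}\,J(c)$.

In the integrals over $(1,\infty)$, replace $t$ by $1/t$ and write $p=k-m$. We get the same expression, with $s_{k-m}$ in place of $s_{k+m}$ and $t^{-k}/R(1/t)$ in place of $t^k/R(t)$. Since $R(1/t)=t^{-k}\sqrt{s_kf_{c^*}(t)}$, it equals $\sqrt{s_k}\,J(c^*)$.
\end{proof}

\section{Main Lemma}

On peaked profiles, the functional $J$ is positive and reverses order.

\begin{lemma}\label{lem:monotone}
If $c$ and $d$ are peaked profiles and $c_m\le d_m$ for all $m$, then
\[
 J(c)\ge J(d)>0.
\]
\end{lemma}

\begin{proof}
Since $h_m=m(1-t)^2t^{2m-2}+t^{2m}-t^{2m-2}$, every peaked profile $c$ satisfies
\begin{equation}\label{eq:positive}
 g_c(t)\ge\sum_{m\ge0}(c_m-c_{m+1})t^{2m}>0,\qquad 0<t<1,
\end{equation}
the coefficients in this sum being nonnegative with total $1$. In particular, $J(d)>0$. From $g_c>0$ and $f_c\le f_d$ we also get
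\[
 J(c)\ge\int_0^1\frac{g_c}{\sqrt{f_d}}\,dt
 =J(d)-\sum_{m\ge1}(d_m-c_m)\int_0^1\frac{h_m}{\sqrt{f_d}}\,dt.
\]
It remains to show that the integrals in the last sum are nonpositive.

Put $\varphi(t)=(1-t)^2/t$, so that $h_m=t^m(\varphi t^m)'=(\varphi^2t^{2m})'/(2\varphi)$. We have
\[
 \varphi^2f_d=\frac{(1-t)^3}{t^2(1+t)}\cdot(1-t^2)f_d
 =\frac{(1-t)^3}{t^2(1+t)}\cdot\sum_{\ell\in\Z}(d_\ell-d_{\ell-1})t^{2\ell}.
\]
Both factors are positive on $(0,1)$, and the first is decreasing. Each term of the sum is nonincreasing in $t$, because $d_\ell-d_{\ell-1}\le0$ for $\ell>0$ and $d_\ell-d_{\ell-1}\ge0$ for $\ell<0$. Hence $\psi=1/(\varphi\sqrt{f_d})$ is increasing on $(0,1)$. For $m\ge1$, the product $\varphi^2t^{2m}\psi=(1-t)^2t^{2m-1}/\sqrt{f_d}$ tends to zero at both endpoints. Integration by parts now gives
\[
 \int_0^1\frac{h_m}{\sqrt{f_d}}\,dt
 =\frac12\int_0^1(\varphi^2t^{2m})'\,\psi\,dt
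 =-\frac12\int_0^1\varphi^2t^{2m}\,\psi'\,dt\le0.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let
\[
 M=\max_{0\le j\le n}\frac{s_j(E)}{s_j(F)},
\]
and let $k$ be an index at which the maximum is attained. Suppose that $M>1$. Since $s_0=1$ and $s_n=v_n^2$, the ratio equals $1$ for $j=0$ and $j=n$. Thus $1\le k<n$.

Dilating $E$ and $F$ by a common factor changes neither the hypothesis nor the ratios $s_j(E)/s_j(F)$, so we may assume that $s_{k+1}(F)=s_k(F)$. Let $c$ and $d$ be the profiles of $E$ and $F$ at $k$. Then $d_1=1$, and $d_{-1}\le1$ by \eqref{eq:Newton}. The choice of $k$ means that $c_m\le d_m$ for all $m$, and so $c_{\pm1}\le1$ as well. Hence $c$ and $d$ are peaked, and so are their reflections. Lemmas~\ref{lem:difference} and~\ref{lem:monotone} yield $D_k(F)>0$ and
\begin{equation}\label{eq:key}
 \begin{aligned}
 D_k(E)&=\sqrt{s_k(E)}\,\bigl(J(c)+J(c^*)\bigr)\\
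 &\ge\sqrt{Ms_k(F)}\,\bigl(J(d)+J(d^*)\bigr)=\sqrt M\,D_k(F).
 \end{aligned}
\end{equation}
This is impossible, since $M>1$ and $D_k(E)=D_k(F)$.

Therefore $s_j(E)\le s_j(F)$ for every $j$. Exchanging $E$ and $F$ gives the opposite inequalities. The two ellipsoids thus have the same polynomial $Q$, and they are congruent.
\end{proof}

The same argument gives a stability estimate that is uniform over all ellipsoids.

\begin{remark}
If $|V_j(E)-V_j(F)|\le\varepsilon V_j(F)$ for all $j$, then
\[
 s_j(E)\le\bigl(1+4n(n+1)\varepsilon\bigr)^2s_j(F),\qquad 0\le j\le n.
\]
To see this, define $M$ and $k$ as above. If $k\in\{0,n\}$, then $\sqrt M\le1+\varepsilon$. Otherwise, dilate as above, so that \eqref{eq:key} holds. The profile $d$ is supported in $[-k,n-k]$, so $f_d\le(n+1)t^{-2k}$, and $g_d\ge t^{2(n-k)}$ by \eqref{eq:positive}. Hence $J(d)\ge1/(2n\sqrt{n+1})$, and the same bound holds for $J(d^*)$. By Lemmas~\ref{lem:split} and~\ref{lem:difference}, for every $j$,
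\[
 v_j(F)\le\Bigl(\sum_ps_p(F)\Bigr)^{1/2}\le\sqrt{(n+1)s_k(F)}\le n(n+1)D_k(F).
\]
Now \eqref{eq:key} gives $(\sqrt M-1)D_k(F)\le D_k(E)-D_k(F)\le4n(n+1)\varepsilon D_k(F)$.
\end{remark}

\end{document}
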